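\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\RR{\mathcal{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\eps{\varepsilon}
\newcommand\Res{\operatorname{Res}}
\newcommand\ord{\operatorname{ord}}

\title{Irrationality of Heine's series via moments of type $R_I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heine's series ${}_2\phi_1(a,b;c;q,t)$ is shown to be irrational when $1/q$ is an
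integer and $a,b,c,t$ are rational, apart from explicit degenerate cases. We
determine exactly when $1$ and the values at $t$ and $qt$ are linearly dependent
over $\QQ$. The proof uses moments of type $R_I$, their Hankel determinants, and
expansions at roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Erd\H{o}s \cite{Erdos} proved that $\sum_{k\ge1}1/(p^k-1)$ is irrational for every
integer $p\ge2$. Up to a rational factor, this number is a value of Heine's
$q$-analogue of the Gauss hypergeometric series,
\[
 \phi(t)={}_2\phi_1(a,b;c;q,t)=\sum_{k\ge0}\frac{(a;q)_k(b;q)_k}{(q;q)_k(c;q)_k}\,t^k,
 \qquad (a;q)_k=\prod_{i=0}^{k-1}(1-aq^i),
\]
with $q=1/p$. In this paper we treat arbitrary rational values of all four
parameters $a,b,c$, and $t$.

\begin{thm}\label{thm:heine}
Let $q=1/p$, where $p$ is an integer and $|p|\ge2$. Let $a,b,c,t$ be rational
numbers such that $0<|t|<1$ and $a,b,c\notin\{1,q^{-1},q^{-2},\dots\}$. Then
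$1$, $\phi(t)$, $\phi(qt)$ are linearly dependent over $\QQ$ if and only if there
is an integer $k\ge0$ for which
\begin{equation}\label{eq:exceptions}
 \{a,b\}\cap\{q^{k+1},cq^k\}\ne\emptyset\qquad\mbox{or}\qquad c=abtq^{k+1}.
\end{equation}
In all other cases, both $\phi(t)$ and $\phi(qt)/\phi(t)$ are irrational.
\end{thm}

The earlier results concern confluent or specialized series. Stihl \cite{Stihl}
and B\'ezivin \cite{Bezivin88} proved linear independence theorems for series whose
$q$-shifted factorials all lie in the denominator. Borwein \cite{Borwein} treated
the $q$-logarithm by Pad\'e approximation. Zudilin \cite{Zudilin} obtained the
two-parameter family $\sum_{k\ge1}z^k/(p^k-x)$, which is the case $a=q$, $c=bq$ of
Heine's series. He pointed out in the last section of that paper that no general
method was available for series with $q$-shifted factorials in the numerator and
generic parameters. Further special series were recently studied by Koizumi and
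Yokoi \cite{KY}. To our knowledge, the case of generic rational $a,b,c,t$ has
remained open.

We deduce Theorem~\ref{thm:heine} from a criterion which also decides the
degenerate and the confluent cases. Let
\[
 A(z)=\alpha_0+\alpha_1z+\alpha_2z^2,\qquad B(z)=(1-z)(1-\gamma z),\qquad
 S(z)=s_0+s_1z,
\]
and
\begin{equation}\label{eq:xi}
 \xi=\sum_{k\ge0}S(q^k)\,\frac{A(1)A(q)\cdots A(q^{k-1})}{B(q)B(q^2)\cdots B(q^k)}.
\end{equation}

\textbf{Except in Sections~\ref{sec:denom} and \ref{sec:zero}, we assume that
$q=1/p$ with $p\in\ZZ$ and $|p|\ge2$, that $A,B,S\in\QQ[z]$, that $|\alpha_0|<1$,
and that $A(q^k)B(q^{k+1})\ne0$ for all $k\ge0$.}

\begin{thm}\label{thm:main}
The number $\xi$ is rational if and only if the equation
\begin{equation}\label{eq:fe}
 B(z)G(z)=S(z)+A(z)G(qz)
\end{equation}
has a solution $G(z)\in\QQ(z)$ with no pole at $z=0$.
\end{thm}

Thus the series \eqref{eq:xi} has a rational sum only if it telescopes.

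Our starting point is the work of Kim and Stanton \cite{KS} on the orthogonal
polynomials of type $R_I$ of Ismail and Masson \cite{IM}. There a moment functional
is extended from polynomials to rational functions with nested denominators. The
denominators are glued to the weight, and the usual Hankel determinants are replaced
by determinants of moments of rational functions. We construct a functional of this
kind whose moments all lie in $\QQ+\QQ\xi$, although the series contiguous to $\xi$
generally involve a second constant. The gluing is also what allows us to control
the determinants at roots of unity.

Several other ideas come from earlier work. The combination of Hankel determinants
with Kronecker's rationality criterion is due to B\'ezivin
\cite{Bezivin88,Bezivin98}; see also \cite{Zudilin}. Cyclotomic factors of such
determinants were exploited by Krattenthaler, Rochev, V\"a\"an\"anen, and Zudilin
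\cite{KRVZ}. Hankel determinants of rational functions, with entries affine in an
unknown constant, occur in the recent work on $\zeta(5)$ \cite{Fauzan,Windows}.

In Section~\ref{sec:functional} we define the functional and its determinants
$\Delta$. We show that infinitely many of them are nonzero unless the series
telescopes.

In Section~\ref{sec:denom} we regard $\Delta$ as a rational function of $q$ and
bound the degree of its denominator.

In Section~\ref{sec:zero} we estimate the orders of $\Delta$ at $q=0$ and at
$q=\infty$.

In Section~\ref{sec:proof} we compare these bounds and prove
Theorem~\ref{thm:main}.

In Section~\ref{sec:explicit} we prove Theorem~\ref{thm:heine} and give
applications to Fine's function, to the confluent series ${}_1\phi_1$, and to
infinite products.

\section{A linear functional of type $R_I$}\label{sec:functional}

In this section we attach a family of determinants to $\xi$. Let
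\begin{equation}\label{eq:G}
 G(z)=\sum_{k\ge0}\frac{S(q^kz)}{B(q^kz)}\prod_{i=0}^{k-1}\frac{A(q^iz)}{B(q^iz)}.
\end{equation}
Since $|\alpha_0|<1$, this series multiplied by $\prod_{i\ge0}B(q^iz)$ converges
locally uniformly for $z\in\CC$ and $|q|<1$. Hence $G$ is meromorphic on $\CC$ and
regular at $0,q,q^2,\dots$. It satisfies \eqref{eq:fe} and
\begin{equation}\label{eq:xiG}
 \xi=S(1)+A(1)G(q).
\end{equation}

By \eqref{eq:fe}, the coefficients of $G(z)=\sum_{r\ge0}g_rz^r$ satisfy
\begin{equation}\label{eq:g}
 (1-\alpha_0q^r)g_r=s_r+(1+\gamma+\alpha_1q^{r-1})g_{r-1}
 +(\alpha_2q^{r-2}-\gamma)g_{r-2},
\end{equation}
where $g_{-1}=g_{-2}=0$ and $s_r=0$ for $r\ge2$. In particular, $G$ is the only
power series solution of \eqref{eq:fe}, and every $g_r$ is rational.

For an indeterminate $X$, define
\begin{equation}\label{eq:y}
 y_1=\frac{X-S(1)}{A(1)},\qquad
 y_{j+1}=\frac{B(q^j)y_j-S(q^j)}{A(q^j)}\quad\mbox{for $j\ge1$}.
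\end{equation}
If $X=\xi$, then $y_j=G(q^j)$.

\begin{defn}
Let $V$ be the space of rational functions of $z$ whose nonzero finite poles are
simple and belong to $\{q,q^2,\dots\}$. For $f\in V$, let
\[
 \LL(f)=\Res_0(fG)+\sum_{j\ge1}y_j\Res_{q^j}f.
\]
\end{defn}

\begin{defn}
A triple $(n,N,m)$ of positive integers is \emph{admissible} if
\[
 25n\le N\le25n+25\qquad\mbox{and}\qquad m\in\{N+n,\,N+n+1\}.
\]
For such a triple, let $M=2m+n-N$,
\[
 W(z)=\prod_{k=0}^{n-1}(z-q^{-k}),\qquad d(z)=z^M\prod_{j=1}^N(z-q^j),\qquad
 \rho(z)=\frac{W(z)}{d(z)},
\]
and
\[
 \Delta(X)=\det\left(\LL(z^{i+j}\rho)\right)_{i,j=0}^{m-1}.
\]
\end{defn}

We have $N=25n+O(1)$, $m=26n+O(1)$, and $M=28n+O(1)$. The choice of $M$ gives
\begin{equation}\label{eq:decay}
 z^{i+j}\rho(z)=O(z^{-2})\quad\mbox{as $z\to\infty$},\qquad 0\le i,j<m.
\end{equation}

\begin{remark}
Put $x=1/z$ and $\widetilde\LL(F(x))=\LL(z^{-1}F(1/z))$. Then $\widetilde\LL$ is
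defined on the space of \cite[Section~2]{KS} with denominators $(qx;q)_N$. Its
values are $\widetilde\LL(x^r)=g_r$ and $\widetilde\LL(1/(1-q^jx))=y_j$, and
\[
 \Delta=\det\left(\widetilde\LL\left(
 \frac{x^{i+j+1}(x;q^{-1})_n}{(qx;q)_N}\right)\right)_{i,j=0}^{m-1}.
\]
This is the determinant $\Delta'_N$ of \cite[Section~6]{KS}, with an extra numerator
and a different size. The gluing consists in the fact that the zeros $q,q^2,\dots$
of $d$ continue the progression $\dots,q^{-1},1$ of possible poles of $G$.
\end{remark}

The next proposition is a multipoint form of Kronecker's criterion.

\begin{prop}\label{prop:nonzero}
If $G$ is not a rational function, then $\Delta(\xi)\ne0$ for infinitely many
admissible triples.
\end{prop}

\begin{proof}
Set $X=\xi$, and suppose that $\Delta=0$ for all admissible triples with $n$ large.
For each of them there is a polynomial $Q\ne0$ of degree less than $m$ such that
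$\LL(z^iQ\rho)=0$ for $0\le i<m$. Put $U=QW$. Let $R$ be the polynomial of degree
less than $\deg d=2m+n$ such that $UG-R$ vanishes at the zeros of $d$, with
multiplicities. Then $\LL(z^iQ\rho)$ is the sum of the finite residues of $z^iR/d$.
It follows that $R/d=O(z^{-m-1})$ at infinity. Thus $U$ and $R$ both have degree
less than $m+n$.

We can pass from $(n,25n,26n)$ to $(n+1,25n+25,26n+26)$ through admissible triples
as follows. First increase both $N$ and $m$ by one, $25$ times. Then increase $m$ by
one, and finally increase $n$ by one. Consider two consecutive triples, and use
primes for the second. We have $d\mid d'$, $W\mid W'$, and $m'+n'=m+n+1$. The
polynomial
\[
 UR'-U'R=U'(UG-R)-U(U'G-R')
\]
is divisible by the coprime polynomials $W$ and $d$. Its degree is less than
$2m+2n=\deg(Wd)$, so it is zero.

Therefore $R/U$ equals a fixed reduced fraction $R_0/U_0$ along the whole sequence
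of triples, and
\[
 UG-R=(U/U_0)(U_0G-R_0).
\]
The polynomial $U/U_0$ divides $QW$, so it has fewer than $m$ zeros in the disc
$|z|\le|q|$. Hence $U_0G-R_0$ has more than $m$ zeros in this disc, counted with
multiplicity. Since $m$ is unbounded, we obtain $G=R_0/U_0$.
\end{proof}

\section{Denominators of the determinants}\label{sec:denom}

In this section we find a denominator for $\Delta$ and estimate its degree in $q$.

\textbf{In this section and the next,
$\alpha_0,\alpha_1,\alpha_2,\gamma,s_0,s_1,X$, and $q$ are independent
indeterminates.} The power series $G$ is now defined by \eqref{eq:g}, and
$y_j$, $\LL$, and $\Delta$ are defined as before. Let $\KK$ be an algebraic closure
of $\QQ(\alpha_0,\alpha_1,\alpha_2,\gamma,s_0,s_1,X)$. We write
$A(z)=\alpha_0(1-az)(1-bz)$ with $a,b\in\KK$, so that $\alpha_0,a,b,\gamma$ are
algebraically independent. We also write $x_+=\max(x,0)$.

Let
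\[
 \RR=\ZZ[\alpha_0,\alpha_1,\alpha_2,\gamma,s_0,s_1,X,q,q^{-1}].
\]
By \eqref{eq:g} and \eqref{eq:y}, the only primes of $\RR$ that can divide the
denominator of $\Delta$ are
\[
 A(q^k)\ \ (0\le k<N),\qquad 1-\alpha_0q^r\ \ (0\le r<M),\qquad
 \Phi_\ell(q)\ \ (1\le\ell<N),
\]
where $\Phi_\ell$ is the $\ell$th cyclotomic polynomial. No two of them are
associates.

\begin{lem}\label{lem:easy}
In the denominator of $\Delta$, the exponent of $A(q^k)$ is at most $N-k$, and the
exponent of $1-\alpha_0q^r$ is at most $\min(m,M-r)$.
\end{lem}

\begin{proof}
The factor $A(q^k)$ occurs only in the denominators of $y_{k+1},\dots,y_N$, at most
once in each. Every $y_j$ enters the matrix as the coefficient of a matrix of rank
one, so $\Delta$ has degree at most one in each $y_j$. This gives the first bound.

The factor $1-\alpha_0q^r$ occurs only in the denominators of $g_r,g_{r+1},\dots$,
again at most once in each. Row $i$ of the matrix involves only the $g_u$ with
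$u<M-i$. Hence at most $\min(m,M-r)$ rows contain this factor.
\end{proof}

\subsection{Expansion at a root of unity}

Let $e_\ell\ge0$ be the exponent of $\Phi_\ell(q)$ in the denominator of $\Delta$.
To bound it we decompose $\LL$ into local pieces and use the following lemma.

\begin{lem}\label{lem:blocks}
Let $\OO$ be a discrete valuation ring with valuation $v$. Let $\LL_\sigma$ be
finitely many linear functionals on the polynomials of degree at most $2m-2$ over
its fraction field. Suppose that there are monic polynomials
$\pi_{\sigma,i}\in\OO[z]$ of degree $i$ and real numbers $\lambda_{\sigma,i}$ such
that
\[
 v\left(\LL_\sigma(\pi_{\sigma,i}\pi_{\sigma,j})\right)\ge
 \frac{\lambda_{\sigma,i}+\lambda_{\sigma,j}}2,\qquad 0\le i,j<m.
\]
Then, for every real number $\tau$,
\[
 v\left(\det\Bigl(\sum_\sigma\LL_\sigma(z^{i+j})\Bigr)_{i,j=0}^{m-1}\right)
 \ge\tau m-\sum_{\sigma,i}(\tau-\lambda_{\sigma,i})_+.
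\]
\end{lem}

\begin{proof}
Let $H$ be the block diagonal matrix with blocks
$(\LL_\sigma(\pi_{\sigma,i}\pi_{\sigma,j}))_{i,j}$. Expanding the monomials in each
basis, we write the given matrix as $T^{\mathsf t}HT$, where $T$ has entries in
$\OO$. By the Cauchy--Binet formula, its determinant is an $\OO$-linear combination
of the $m\times m$ minors of $H$. The minor with row set $I$ and column set $J$ has
valuation at least $\frac12(\sum_I\lambda+\sum_J\lambda)$. Now use
$\lambda\ge\tau-(\tau-\lambda)_+$ in each sum.
\end{proof}

Fix $\ell<N$ and a primitive $\ell$th root of unity $\zeta$. In this subsection we
put $q=\zeta\exp(\eps)$ and $\OO=\KK[[\eps]]$, and $v$ is the order in $\eps$. On
$\RR$, the valuation $v$ is the exponent of $\Phi_\ell(q)$. By \eqref{eq:g} we can
write
\[
 G(z)=\sum_{e\ge0}\eps^eG_e(z),\qquad G_e\in\KK[[z]].
\]
Let
\[
 C(z)=(1-z^\ell)(1-\gamma^\ell z^\ell)
 -\alpha_0^\ell(1-a^\ell z^\ell)(1-b^\ell z^\ell).
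\]
Since the parameters are algebraically independent, $C$ has $2\ell$ distinct
roots, and none of them is $0$ or a power of $\zeta$.

\begin{lem}\label{lem:Ge}
Each $G_e$ is a rational function which is bounded at infinity. Its poles are roots
of $C$ and have order at most $2e+1$. Moreover, for $j\ge1$,
\begin{equation}\label{eq:mismatch}
 y_j-\sum_{e\ge0}\eps^eG_e(q^j)=\kappa_j,\qquad\mbox{where}\quad
 \kappa_j=X\,\frac{B(q)\cdots B(q^{j-1})}{A(1)\cdots A(q^{j-1})}.
\end{equation}
\end{lem}

\begin{proof}
Iterating \eqref{eq:fe} $\ell$ times gives
\[
 G(z)\prod_{k=0}^{\ell-1}B(q^kz)-G(q^\ell z)\prod_{k=0}^{\ell-1}A(q^kz)=S_\ell(z),
\]
where $S_\ell\in\OO[z]$ has degree less than $2\ell$. The difference of the two
products is $C(z)$ modulo $\eps$, and $G(q^\ell z)=\exp(\ell\eps\theta)G(z)$ with
$\theta=z\,d/dz$. Take the coefficient of $\eps^e$. It expresses $CG_e$ as a linear
combination of $1$ and the functions $\theta^rG_{e'}$ with $e'<e$ and $r\le e-e'$,
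whose coefficients are polynomials of degree at most $2\ell$. By induction these
functions are bounded at infinity, and their poles have order at most
$2e'+1+r\le2e$. Dividing by $C$ proves the first two assertions.

Consequently \eqref{eq:fe} holds in $\KK[z,1/C][[\eps]]$, and we may substitute
$z=q^j$ in it for any $j\ge0$. Let $h_j=\sum_e\eps^eG_e(q^j)\in\OO$. Since $B(1)=0$,
the case $j=0$ gives $h_1=-S(1)/A(1)$. The cases $j\ge1$ show that $h_j$ satisfies
the recurrence in \eqref{eq:y}. Subtracting the two recurrences gives
\eqref{eq:mismatch}.
\end{proof}

For $1\le r\le\ell$, let
\[
 Y_r=\left\lfloor\frac{N-r}{\ell}\right\rfloor
 -\left\lfloor\frac{r+n-1}{\ell}\right\rfloor .
\]

\begin{prop}\label{prop:E}
For every integer $\tau\ge0$, we have $e_\ell\le\max(0,E_\ell(\tau))$, where
\[
 E_\ell(\tau)=\ell\tau(\tau+1)-\tau(N+n)
 +\sum_{r=1}^{\ell}\sum_{i\ge0}(\tau+Y_r-3i)_+.
\]
\end{prop}

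\begin{proof}
Let $f$ be a polynomial of degree at most $2m-2$. By \eqref{eq:decay}, the finite
residues of $f\rho G_e$ sum to zero. Together with \eqref{eq:mismatch}, this gives
\[
 \LL(f\rho)=\sum_{C(\eta)=0}\LL_\eta(f)+\sum_{r=1}^{\ell}\LL_r(f),
\]
where
\[
 \LL_\eta(f)=-\sum_{e\ge0}\eps^e\Res_\eta(f\rho G_e),\qquad
 \LL_r(f)=\sum_{\substack{1\le j\le N\\ j\equiv r\bmod\ell}}
 f(q^j)\,\kappa_j\Res_{q^j}\rho .
\]

First consider $\LL_\eta$, and take $\pi_{\eta,i}=(z-\eta)^i$. Since
$\rho\in\OO[[z-\eta]]$, the residue of $(z-\eta)^{i+i'}\rho G_e$ at $\eta$ lies in
$\OO$. By Lemma~\ref{lem:Ge} it vanishes unless $2e\ge i+i'$. Hence the hypothesis
of Lemma~\ref{lem:blocks} holds with $\lambda_{\eta,i}=i$.

Now consider $\LL_r$. For $j=r+u\ell\le N$ we have
\[
 v(\kappa_j)=u,\qquad v(W(q^j))=\left\lfloor\frac{r+n-1}{\ell}\right\rfloor,\qquad
 v\left(\Res_{q^j}\frac1d\right)=-\left\lfloor\frac{N-r}{\ell}\right\rfloor .
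\]
Thus $v(\kappa_j\Res_{q^j}\rho)=u-Y_r$. Take
$\pi_{r,i}=\prod_{k=0}^{i-1}(z-q^{r+k\ell})$. Then $\pi_{r,i}(q^j)$ is zero if
$u<i$, and has valuation $i$ otherwise. Therefore
\[
 v\left(\LL_r(\pi_{r,i}\pi_{r,i'})\right)\ge\max(i,i')+i+i'-Y_r,
\]
and we may take $\lambda_{r,i}=3i-Y_r$.

The proposition follows from Lemma~\ref{lem:blocks}, because there are $2\ell$
roots $\eta$ and $m\ge N+n$.
\end{proof}

\subsection{The degree of the denominator}

Let $h(x)$ be the function given in Table~\ref{tab:h}, with $h(x)=0$ for $x\ge25$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|r|}\hline
interval & $\tau$ & $h(x)$ & upper bound for $\int xh(x)\,dx$\\ \hline
$(0,25/8)$ & varies & $186/(7x)+13+x/6$ & $148.21$\\
$[25/8,27/7)$ & $2$ & $20$ & $51.12$\\
$[27/7,25/6)$ & $1$ & $47-7x$ & $23.48$\\
$[25/6,25/4)$ & $1$ & $22-x$ & $181.45$\\
$[25/4,13/2)$ & $1$ & $3x-3$ & $25.71$\\
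$[13/2,25/3)$ & $1$ & $23-x$ & $211.38$\\
$[25/3,26/3)$ & $1$ & $2x-2$ & $42.51$\\
$[26/3,25/2)$ & $0$ & $24-x$ & $539.62$\\
$[25/2,13)$ & $0$ & $x-1$ & $74.92$\\
$[13,25)$ & $0$ & $25-x$ & $1224.00$\\ \hline
total & & & $2522.40$\\ \hline
\end{tabular}
\medskip
\caption{The function $h$ and the choice of $\tau$ for $x=\ell/n$.}
\label{tab:h}
\end{table}

\begin{lem}\label{lem:h}
Uniformly for $1\le\ell<N$, we have $e_\ell\le nh(\ell/n)+O(n/\ell)$.
\end{lem}

\begin{proof}
Let $x=\ell/n$. Since $h\ge0$, it suffices to bound $E_\ell(\tau)$ for one $\tau$.

Suppose first that $x<25/8$. For every integer $y$ we have
\[
 \sum_{i\ge0}(y-3i)_+\le\frac{(y+1)(y+2)}6
 =\frac16\left(\Bigl(y+\frac32\Bigr)^2-\frac14\right).
\]
The numbers $Y_1,\dots,Y_\ell$ have mean $(N-n)/\ell-1$. They lie in an interval of
length $2$, so their variance is at most $1$. Therefore
\begin{align*}
 E_\ell(\tau)&\le\ell\tau(\tau+1)-\tau(N+n)
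 +\frac\ell6\left(\tau+\frac12+\frac{N-n}\ell\right)^2+\frac\ell8\\
 &=\frac{7\ell}6\left(\tau+\frac12-\tau_0\right)^2
 +\frac1\ell\left(\frac{(N-n)^2}6-\frac{2(N+2n)^2}{21}\right)
 +\frac{N+n}2-\frac\ell8,
\end{align*}
where $\tau_0=2(N+2n)/(7\ell)$. For $\tau=\lfloor\tau_0\rfloor$ the first term is at
most $7\ell/24$. Substituting $N=25n+O(1)$ gives the first row of the table.

Suppose now that $x\ge25/8$, so that $\ell>n$. Put $P_k=(N-k\ell)_+$ and
$Q_k=(N+n-k\ell)_+$. The second floor in $Y_r$ is $0$ for $r\le\ell-n$ and is $1$
otherwise. Counting these two ranges separately, we obtain for every $k\in\ZZ$
\[
 \#\{r:Y_r\ge k\}=(P_k-Q_{k+1})+(Q_{k+2}-P_{k+2}).
\]
By telescoping, $\sum_r(Y_r-k)_+=P_{k+1}+P_{k+2}-Q_{k+2}$. Hence
\[
 E_\ell(\tau)=\ell\tau(\tau+1)-\tau(N+n)
 +\sum_{i\ge0}\left(P_{3i+1-\tau}+P_{3i+2-\tau}-Q_{3i+2-\tau}\right).
\]
Up to $O(1/n)$, this gives
\begin{align*}
 E_\ell(0)/n&=(25-x)_++(25-2x)_+-(26-2x)_+ &&\mbox{if $x\ge\frac{26}3$},\\
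 E_\ell(1)/n&=2x-2+(25-3x)_++(25-4x)_+\\
 &\qquad-(26-4x)_++(25-6x)_+ &&\mbox{if $\frac{27}7\le x<\frac{26}3$},\\
 E_\ell(2)/n&=20 &&\mbox{if $\frac{25}8\le x<\frac{27}7$}.
\end{align*}
These are the remaining rows of the table.
\end{proof}

Define
\[
 \Omega=\prod_{k=0}^{N-1}A(q^k)^{N-k}\,
 \prod_{r=0}^{M-1}(1-\alpha_0q^r)^{\min(m,M-r)}\,
 \prod_{\ell=1}^{N-1}\Phi_\ell(q)^{e_\ell}.
\]

\begin{prop}\label{prop:Omega}
We have $\Omega\Delta\in\RR$ and $\sum_\ell e_\ell=O(n^2\log n)$. If $n$ is large,
then
\[
 \deg_q\Omega\le10400\,n^3.
\]
\end{prop}

\begin{proof}
The first two statements follow from Lemmas~\ref{lem:easy} and \ref{lem:h}. Up to
$O(n^2)$, the degrees of the first two products in $\Omega$ are
\[
 n^3\int_0^{25}2x(25-x)\,dx=\frac{15625}3n^3,\qquad
 n^3\int_0^{28}x\min(26,28-x)\,dx=\frac{10972}3n^3.
\]
The degree of $\Phi_\ell$ is Euler's function $\varphi(\ell)$, and
$\sum_{\ell\le y}\varphi(\ell)/\ell\sim6y/\pi^2$ as $y\to\infty$. Since $xh(x)$ is
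bounded and piecewise continuous, Lemma~\ref{lem:h} gives
\[
 \sum_\ell\varphi(\ell)e_\ell\le
 \left(\frac6{\pi^2}\int_0^{25}xh(x)\,dx+o(1)\right)n^3.
\]
Finally, $6/\pi^2<0.608$ and
\[
 \frac{15625+10972}3+0.608\cdot2522.4<8865.7+1533.7<10400.\qedhere
\]
\end{proof}

\section{The determinants at $q=0$ and $q=\infty$}\label{sec:zero}

In this section we approximate $G$ by rational functions, which turns $\LL$ into a
finite sum of evaluations. We can then apply the classical expansion
\begin{equation}\label{eq:CB}
 \det\Bigl(\sum_xw_xx^{i+j}\Bigr)_{i,j=0}^{m-1}
 =\sum_{\{x_1,\dots,x_m\}}w_{x_1}\cdots w_{x_m}\prod_{u<u'}(x_u-x_{u'})^2,
\end{equation}
in which the sum is over sets of $m$ distinct points.

\subsection{The order at $q=0$}

By \eqref{eq:g}, the expression
\[
 \widehat\xi=S(1)+A(1)\sum_{r\ge0}g_rq^r
\]
is a power series in $q$. Its coefficients are polynomials over $\ZZ$ in the
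parameters and $1/(1-\alpha_0)$. Let $\ord$ denote the order in $q$ on $\KK((q))$.

\begin{prop}\label{prop:zero}
If $n$ is large, then $\ord\Delta(\widehat\xi)\ge3254\,n^3$.
\end{prop}

\begin{proof}
For $X=\widehat\xi$ we have $y_j=G(q^j)$ in $\KK[[q]]$. Define rational functions by
\[
 F_0=g_0,\qquad F_{J+1}(z)=\frac{S(z)+A(z)F_J(qz)}{B(z)}.
\]
Then
\[
 G(z)-F_J(z)=\left(G(q^Jz)-g_0\right)\prod_{k=0}^{J-1}\frac{A(q^kz)}{B(q^kz)}
 \in q^J\KK[[q,z]].
\]
Hence it suffices to prove the bound, uniformly in $J$, after replacing $G$ by
$F_J$ and $y_j$ by $F_J(q^j)$.

The function $F_J$ is bounded at infinity. Its poles are simple and lie among the
points $q^{-k}$ and $q^{-k}/\gamma$ with $k\ge0$. We say that these two points have
\emph{level} $k$. Let $x$ be one of them. The function $F_J$ is a sum of products of
constants and factors $A(q^iz)/B(q^iz)$ or $S(q^iz)/B(q^iz)$, with distinct $i$ in
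each product. A factor with $i\ne k$ has nonnegative order at $z=x$, and a factor
with $i=k$ has a residue of order at least $-k$. Thus $\ord\Res_xF_J\ge-k$.

By \eqref{eq:decay} and the residue theorem, the modified determinant has the form
\eqref{eq:CB} with $w_x=-\rho(x)\Res_xF_J$. Since $M+N-n=2m$, a point of level $k$
satisfies
\[
 \ord w_x\ge(2m-1)k-\sum_{i=0}^{n-1}(i-k)_+.
\]
A term of \eqref{eq:CB} whose points have levels $k_1\le\dots\le k_m$ therefore has
order at least
\[
 \sum_{u=1}^m\left((2m+1-2u)k_u-\sum_{i=0}^{n-1}(i-k_u)_+\right).
\]
Each summand increases with $k_u$. Because of the zeros of $W$, there is at most one
point with $w_x\ne0$ on each level $k<n$. There are at most two on each other level.
Thus $k_u\ge\min(u,(u+n)/2)-1$ in every nonzero term. The order is consequently at
least $\omega n^3+O(n^2)$, where
\[
 \omega=\int_0^{26}(52-2x)\min\left(x,\frac{x+1}2\right)dx
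 -\int_0^1\frac{(1-x)^2}2\,dx=3254+\frac13.\qedhere
\]
\end{proof}

\subsection{The order at $q=\infty$}

Here $X$ is again an indeterminate, and we extend $\deg_q$ to $\KK((q^{-1}))$.

\begin{prop}\label{prop:infty}
If $n$ is large, then $\deg_q\Delta\le-7150\,n^3$.
\end{prop}

\begin{proof}
By \eqref{eq:g} and \eqref{eq:y}, every $g_r$ and every $y_j$ has degree at most
$0$. This time we iterate \eqref{eq:fe} in the opposite direction:
\[
 F_0=g_0,\qquad F_{J+1}(z)=\frac{B(z/q)F_J(z/q)-S(z/q)}{A(z/q)}.
\]
Then $G-F_J\in q^{-J}\KK[[q^{-1},z]]$. So we may replace $G$ by $F_J$ in the
definition of $\LL$, leaving the $y_j$ unchanged.

The function $F_J$ is bounded at infinity, and its poles are simple and lie among
the points $q^k/a$ and $q^k/b$ with $k\ge1$. It is a sum of products of constants
and factors $B(q^{-i}z)/A(q^{-i}z)$ or $S(q^{-i}z)/A(q^{-i}z)$, with distinct $i$ in
each product. As in the previous proof, its residues at $q^k/a$ and $q^k/b$ have
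degree at most $k$, and $\deg_qF_J(q^j)\le0$. The residue theorem puts the modified
determinant in the form \eqref{eq:CB}, with
\[
 w_x=\begin{cases}
 -\rho(x)\Res_xF_J&\mbox{if $x=q^k/a$ or $x=q^k/b$},\\
 (y_k-F_J(q^k))\Res_{q^k}\rho&\mbox{if $x=q^k$ and $1\le k\le N$}.
 \end{cases}
\]
Thus there are at most three points of each degree $k\ge1$, and no other points.
For each of them,
\begin{align*}
 \deg_qw_x&\le(1+n-M)k-\sum_{j=1}^N\max(k,j)\\
 &=-\binom{N+1}2+\sum_{i=0}^{k-1}\left(1-2m+(N-i)_+\right).
\end{align*}

Consider a term of \eqref{eq:CB}, and let $m_i$ be the number of its points of
degree greater than $i$. The product of the squared differences has degree at most
$\sum_{i\ge0}m_i(2m-1-m_i)$. Hence the term has degree at most
\[
 -m\binom{N+1}2+\sum_{i\ge0}m_i\left((N-i)_+-m_i\right).
\]
The summands with $i\ge N$ are nonpositive. For $i<N$, we use $m_i\ge m-3i$ to get
\begin{align*}
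 m_i(N-i-m_i)&=\frac{(N-i)^2}4-\left(m_i-\frac{N-i}2\right)^2\\
 &\le\frac{(N-i)^2}4-\left(m-\frac N2-\frac{5i}2\right)_+^2 .
\end{align*}
So the degree is at most $\delta n^3+O(n^2)$, where
\[
 \delta=-\frac{26\cdot25^2}2+\frac{25^3}{12}-\frac2{15}\left(\frac{27}2\right)^3
 =-7150-\frac{29}{30}.\qedhere
\]
\end{proof}

\section{Proof of the rationality criterion}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Let $P=\Omega\Delta\in\RR$. For
large $n$, Propositions~\ref{prop:Omega}, \ref{prop:zero}, and \ref{prop:infty} give
\begin{equation}\label{eq:gap}
 \deg_qP\le3250\,n^3,\qquad \ord\bigl(P|_{X=\widehat\xi}\bigr)\ge3254\,n^3.
\end{equation}
The degree of $P$ in $X$ is at most $m$. Its total degree in the variables other
than $q$ is $O(n^2)$. Indeed, this holds for $\Omega$, and by \eqref{eq:g} and
\eqref{eq:y} each entry of the matrix defining $\Delta$ is a rational function of
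degree $O(n)$ in these variables.

We now give $\alpha_0,\alpha_1,\alpha_2,\gamma,s_0,s_1$ their rational values, and
write $P(q,X)$ for the result. The next lemma converts the second inequality in
\eqref{eq:gap} into a numerical one.

\begin{lem}\label{lem:small}
We have $|P(1/p,\xi)|\le|p|^{-3253n^3}\exp(O(n^2\log n))$.
\end{lem}

\begin{proof}
Let $q$ vary in the unit disc, and let $\xi(q)$ be the sum \eqref{eq:xi}. The
product $(\gamma q;q)_\infty\,\xi(q)$ is holomorphic. The function \eqref{eq:G} is
holomorphic near $(q,z)=(0,0)$, and its coefficients satisfy \eqref{eq:g}. By
\eqref{eq:xiG}, the Taylor series of $\xi(q)$ is therefore the specialization of
$\widehat\xi$. It follows from \eqref{eq:gap} that
\[
 \Psi(q)=q^{-3254n^3}(\gamma q;q)_\infty^m\,P(q,\xi(q))
\]
is holomorphic in the whole unit disc.

Let $1/2<r<1$ be such that none of the polynomials $A(q^k)$ and $1-\gamma q^{k+1}$,
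$k\ge0$, vanishes on the circle $|q|=r$. Only countably many $r$ are excluded. There
is a constant $c_r>1$, independent of $n$, such that on this circle
\[
 |\xi(q)|\le c_r,\qquad c_r^{-1}r^{2k}\le|A(q^k)|\le c_r,\qquad
 |\Phi_\ell(q)|\le\prod_{i\ge1}(1-r^i)^{-1}\le c_r.
\]
We also have $|1-\alpha_0q^k|\ge1-|\alpha_0|$, and $|q^i-q^j|\ge(1-r)r^N$ for
$1\le i<j\le N$. By \eqref{eq:g} and \eqref{eq:y}, the following quantities are then
at most $r^{-Kn^2}\exp(O_r(n))$ in absolute value, where $K$ is an absolute
constant: the first $M$ Taylor coefficients of $G$ and of $z^M\rho$, and the numbers
$y_j$ and $\Res_{q^j}\rho$ for $j\le N$. Moreover, $\Omega$ is a product of
$O(n^2\log n)$ bounded factors. Expanding the determinant, we obtain
\[
 \max_{|q|=r}|\Psi(q)|\le r^{-K'n^3}\exp(O_r(n^2\log n)),
\]
where $K'$ is another absolute constant.

Fix $r$ so close to $1$ that $r^{-K'}\le2\le|p|$. Since $(\gamma q;q)_\infty\ne0$ at
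$q=1/p$, the lemma follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution of \eqref{eq:fe} in $\QQ(z)$ with no pole at $0$ must equal the function
\eqref{eq:G}. In that case $\xi$ is rational by \eqref{eq:xiG}.

Conversely, suppose that $\xi$ is rational and that no such solution exists. Since
the $g_r$ are rational, $G$ is then not a rational function. By
Proposition~\ref{prop:nonzero}, there are admissible triples with arbitrarily large
$n$ and $\Delta(\xi)\ne0$. Our standing assumptions show that $\Omega\ne0$ at
$q=1/p$, so $P(1/p,\xi)\ne0$ for these triples.

By \eqref{eq:gap}, the number $p^{3250n^3}P(1/p,\xi)$ is a polynomial with integer
coefficients in the integer $p$ and the seven fixed rational numbers
$\alpha_0,\alpha_1,\alpha_2,\gamma,s_0,s_1,\xi$. Its total degree in these seven
numbers is $O(n^2)$. Hence
\[
 |P(1/p,\xi)|\ge|p|^{-3250n^3}\exp(-O(n^2)).
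\]
This contradicts Lemma~\ref{lem:small} when $n$ is large.
\end{proof}

\begin{remark}
The two constants in \eqref{eq:gap} are very close, and the zero of $B$ at $z=1$ was
needed in Lemma~\ref{lem:Ge}. Our estimates do not cover an arbitrary quadratic
$B$, polynomials $A$ and $B$ of higher degree, or an arbitrary rational base $q$.
\end{remark}

\section{Explicit series}\label{sec:explicit}

In this section we apply Theorem~\ref{thm:main} to some classical series. We begin
with the standard analysis of rational solutions of a first order $q$-difference
equation.

\begin{lem}\label{lem:rational}
Suppose that $S\ne0$ and that $\xi$ is rational. Then there is an integer $k\ge0$
for which one of the following holds:
\begin{enumerate}
\item $A(q^{-k-1}z_1)=0$ for some root $z_1$ of $B$;
\item $\gamma=\alpha_2q^k$ and $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:main}, $G$ is a nonzero rational function. Suppose that it has
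a pole $z_0\ne0$. Among its poles in $z_0q^{\ZZ}$, let $z_1$ have the least modulus
and let $q^{-k}z_1$ have the greatest. At $z=z_1$ the function $G(z)$ has a pole and
$G(qz)$ does not, so \eqref{eq:fe} gives $B(z_1)=0$. At $z=q^{-k-1}z_1$ the roles
are reversed, so $A(q^{-k-1}z_1)=0$.

Otherwise $G$ is a polynomial, say of degree $k$. The coefficient of $z^{k+2}$ in
\eqref{eq:fe} gives $\gamma=\alpha_2q^k$, and \eqref{eq:xiG} gives
$\xi=B(1)G(1)=0$.
\end{proof}

\subsection{Heine's series}

Take $A(z)=t(1-az)(1-bz)$ and $\gamma=c/q$. Then
\[
 \xi=s_0\phi(t)+s_1\phi(qt).
\]

\begin{proof}[Proof of Theorem~\ref{thm:heine}]
The three numbers are dependent if and only if $\xi$ is rational for some $S\ne0$.
In this case Lemma~\ref{lem:rational} gives \eqref{eq:exceptions}.

For the converse, let $TF(z)=B(z)F(z)-A(z)F(qz)$. The operator $T$ is injective on
power series. So it suffices to find a nonzero $F\in\QQ(z)$, regular at $0$, such
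that $TF$ is a polynomial of degree at most $1$.

Suppose that $c=abtq^{k+1}$. Then $T$ maps polynomials of degree at most $k$ to
polynomials of degree at most $k+1$. The requirement $\deg TF\le1$ imposes $k$
linear conditions on $k+1$ coefficients, so there is a nonzero solution.

In the remaining cases we may assume by symmetry that $B(z)=(1-uz)(1-u'z)$ and
$a=uq^{k+1}$. We may also assume that $u\ne0$, since $a=c=0$ belongs to the previous
case. For $F=f/(uz;q)_{k+1}$ with $\deg f\le k$, we have
\[
 TF(z)=\frac{(1-u'z)f(z)-t(1-bz)f(qz)}{(uqz;q)_k}.
\]
Divisibility of the numerator by the denominator again imposes $k$ linear
conditions on $k+1$ coefficients, and the quotient has degree at most $1$.
\end{proof}

Taking $S=1$ in Lemma~\ref{lem:rational}, we can drop the second condition in
\eqref{eq:exceptions} at a small cost.

\begin{cor}\label{cor:zero}
Let $q,a,b,c,t$ be as in Theorem~\ref{thm:heine}. If neither $a$ nor $b$ has the
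form $q^{k+1}$ or $cq^k$ with $k\ge0$, then $\phi(t)$ is either zero or irrational.
\end{cor}

\begin{exam}
By Theorem~\ref{thm:heine}, the number ${}_2\phi_1(3,5;7;1/2,1/3)$ is irrational.
The value zero in Corollary~\ref{cor:zero} does occur. We have
\[
 {}_2\phi_1(3,3;-3/2;1/2,-1/3)=0,
\]
because for these parameters $B-A=4/3$, so that $G$ is constant.
\end{exam}

\subsection{Fine's function}

The case $a=q$ is excluded by \eqref{eq:exceptions}, but Theorem~\ref{thm:main}
still applies to it.

\begin{cor}\label{cor:fine}
Let $q,b,c,t$ be as in Theorem~\ref{thm:heine}. If $b\ne cq^k$ and
$c\ne btq^{k+1}$ for all $k\ge0$, then
\[
 \sum_{k\ge0}\frac{(b;q)_k}{(c;q)_k}\,t^k
\]
is irrational.
\end{cor}

\begin{proof}
Take $a=q$ and $S=1$. If the sum is rational, then $F(z)=(1-z)G(z)$ is a rational
function, regular at $0$, which satisfies
\[
 (1-\gamma z)F(z)=1+t(1-bz)F(qz).
\]
We argue as in Lemma~\ref{lem:rational}. A pole of $F$ forces $b=\gamma q^{k+1}$ for
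some $k\ge0$, and a polynomial $F$ of degree $k$ forces $\gamma=btq^k$.
\end{proof}

\begin{remark}
If $b=qx$, $c=q^2x$, and $t=qz$, with $x\ne0$, then Corollary~\ref{cor:fine} becomes
Zudilin's theorem \cite[Theorem~1]{Zudilin}.
\end{remark}

\subsection{The confluent series ${}_1\phi_1$}

Let
\[
 \psi(t)=\sum_{k\ge0}\frac{(a;q)_k}{(q;q)_k(c;q)_k}(-1)^kq^{\binom k2}t^k.
\]
Lemma~\ref{lem:rational} with $A(z)=-tz(1-az)$ and $\gamma=c/q$ gives the following
result, in which $t$ may have any size.

\begin{cor}
Let $q,a,c$ be as in Theorem~\ref{thm:heine}, and let $t\ne0$ be rational. If
$a\notin\{q^{k+1},cq^k\}$ and $c\ne atq^{k+1}$ for all $k\ge0$, then
$1$, $\psi(t)$, $\psi(qt)$ are linearly independent over $\QQ$.
\end{cor}

\subsection{Infinite products}

The $q$-Gauss sum \cite[(1.5.1)]{GR} states that, for $|c/ab|<1$,
\[
 {}_2\phi_1(a,b;c;q,c/ab)=
 \frac{(c/a;q)_\infty(c/b;q)_\infty}{(c;q)_\infty(c/ab;q)_\infty}.
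\]

\begin{cor}
Let $x,y,u,v$ be nonzero rational numbers with $xy=uv$ and $|v|<1$. Suppose that
$x,y,u\notin\{1,q^{-1},q^{-2},\dots\}$ and that $u/x,\,u/y\notin q^{\ZZ}$. Then
\[
 \frac{(x;q)_\infty(y;q)_\infty}{(u;q)_\infty(v;q)_\infty}
\]
is irrational.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:heine} with $a=u/x$, $b=u/y$, $c=u$, and $t=v$. The first
condition in \eqref{eq:exceptions} fails by assumption, and the second fails because
$c=abt\ne0$.
\end{proof}

\end{document}
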